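\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\vA}{\vec{\mathbb{A}}}
\newcommand{\x}{\vec x}
\newcommand{\y}{\vec y}
\newcommand{\z}{\vec z}
\newcommand{\s}{\vec s}
\newcommand{\vc}{\vec c}
\newcommand{\w}{\vec\omega}
\newcommand{\vdelta}{\vec\delta}
\newcommand{\vell}{\vec\ell}
\newcommand{\vr}{\vec r}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Dsg}{\mathsf{D}^{\mathbb{L}}_{\rm sg}(R)}
\newcommand{\sACM}{\underline{\mathsf{ACM}}\,\mathbb{X}}
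\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\EXT}{EXT}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\ACM}{\mathsf{ACM}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\begin{document}

\title[Tilting $2$-Auslander bundles via the polynomial ring]{Tilting $2$-Auslander bundles via restriction to the polynomial ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be the Geigle-Lenzing projective plane of the Brieskorn-Pham singularity $R=k[X_1,\dots,X_4]/(\sum_{i=1}^4X_i^{p_i})$. Chen, Ruan and Weng proved that suitable suspensions of $2$-Auslander bundles form a tilting object in the stable category of ACM bundles on $\X$, and that its endomorphism algebra is a tensor product of four Nakayama algebras.

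We give a short proof, valid in every characteristic. A single exact triangle reduces the computation of morphisms and their products to the polynomial ring, and generation follows from Hilbert's syzygy theorem. We also recover their correspondence theorem and their orbit formula for $2$-extension bundles.
\end{abstract}

\maketitle

\section{Introduction}

Singularity categories connect the representation theory of finite dimensional algebras with algebraic geometry and mirror symmetry. Over a Gorenstein ring they can be described by maximal Cohen-Macaulay modules \cite{Bu,Or}. For Brieskorn-Pham singularities there is also a description by vector bundles. It was developed by Kussin, Lenzing and Meltzer \cite{KLM} for three variables, and the theory of Geigle-Lenzing projective spaces \cite{HIMO} extends it to more variables.

Fix an algebraically closed field $k$ and integers $p_1,\dots,p_4\ge2$, and put
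\[
S:=k[X_1,\dots,X_4],\qquad f:=\sum_{i=1}^4X_i^{p_i},\qquad R:=S/(f).
\]
Both rings are graded, with $\deg X_i=\x_i$, by the abelian group
\[
\LL:=\langle\x_1,\dots,\x_4,\vc\mid p_1\x_1=\dots=p_4\x_4=\vc\,\rangle.
\]
The graded singularity category $\Dsg$ is equivalent to the stable category $\sACM$ of arithmetically Cohen-Macaulay (ACM) bundles on the Geigle-Lenzing projective plane $\X$ of $R$.

Chen, Ruan and Weng \cite{CRW} attach to each line bundle $L$ a bundle $E_L$ of rank four, its \emph{$2$-Auslander bundle}; we recall the definition in Section~\ref{sec:bundles}. Put $\vdelta:=\sum_i(p_i-2)\x_i$. For $\x=\sum_i\lambda_i\x_i$ with $0\le\lambda_i\le p_i-2$, put $\sigma(\x):=\sum_i\lambda_i$. Write $k\vA_n(2)$ for the path algebra of the linearly oriented quiver with $n$ vertices, modulo the paths of length two. Our purpose is to give a simple proof of their main theorem \cite[Theorems 1.2 and 6.2]{CRW}.

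\begin{theorem}[Theorem \ref{main}]\label{intro}
For every line bundle $L$ on $\X$, the object
\[
T=\bigoplus_{0\le\x\le\vdelta}E_L(\x)[-\sigma(\x)]
\]
is tilting in $\sACM$, and $\underline{\End}(T)^{\rm op}\simeq\bigotimes_{1\le i\le4}k\vA_{p_i-1}(2)$.
\end{theorem}

The proof in \cite{CRW} uses the exceptionality of $2$-extension bundles, their injective hulls and projective covers, and a family of triangles between them. In $\Dsg$ the bundle $E_L$ is a twist of $k[-2]$, and in this form the result goes back to Ueda \cite{U} for three variables and to Futaki and Ueda \cite{FU} for any number of variables over $\mathbb C$. They embed $\Dsg$ in the derived category by a semiorthogonal decomposition, and read off Yoneda products from an explicit infinite free resolution of $k$. Generation is obtained there by a d\'evissage along the coordinate strata, or from a general theorem on isolated singularities such as \cite[Proposition A.2]{KMV}. More recently, Weng \cite{W} used ladders of recollements to construct a family of tilting objects that includes this one.

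Our proof needs none of these tools. It rests on two observations.
\begin{itemize}
\item[(a)] Between the objects $k(\x)[n]$ with $0\le\x\le\vdelta$, morphisms and their compositions are the same in $\Dsg$ as in the derived category of $S$ (Proposition~\ref{compare}). This follows from one triangle and the uniqueness of normal forms in $\LL$. Over $S$ the answer is an exterior algebra, so no product over $R$ has to be computed.
\item[(b)] A cyclic graded $R$-module on which some variable acts injectively has finite projective dimension (Lemma~\ref{perfect}). Generation then follows by Noetherian induction.
\end{itemize}

Several ingredients are known. The triangle in (a) encodes the degree two operator of Gulliksen \cite{G} and Eisenbud \cite{E}, and the Koszul complex occurring in it is also the starting point of \cite[Lemma 4.1]{FU}. Computing morphisms in a singularity category as a direct limit is an idea of Buchweitz and Orlov, worked out for hypersurfaces by Kravets \cite[Section 2]{K}. Ueda \cite[Section 4]{U} already uses modules induced from a regular subring; observation (b) replaces his d\'evissage. His passage from finitely many twists of $k$ to all twists is reproduced unchanged. The relation between $E_L$ and $k$ is \cite[Proposition 3.12]{CRW}, and we reprove it by the construction of Cohen-Macaulay approximations \cite{AB}.

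Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:bundles} identifies the bundles in $\Dsg$, and Section~\ref{sec:tilting} proves Theorem~\ref{intro}. Section~\ref{sec:orbits}, which is not needed for that proof, derives the other two theorems stated in the introduction of \cite{CRW}. Only definitions are taken from \cite{CRW}.

\section{Preliminaries}\label{sec:prelim}

Our reference for the first two subsections is \cite{HIMO}. Modules are finitely generated and $\LL$-graded, and $M(\x)_{\y}=M_{\x+\y}$. The symbols $\Hom$ and $\Ext$ refer to maps of degree zero. We put $\EXT^j(M,N):=\bigoplus_{\z\in\LL}\Ext^j(M,N(\z))$ and $\HOM:=\EXT^0$, and we write $D$ for the graded $k$-dual.

\subsection{Quadrangle singularities}
Every element of $\LL$ has a unique \emph{normal form} $\sum_i\lambda_i\x_i+\lambda\vc$ with $0\le\lambda_i<p_i$ and $\lambda\in\Z$. The group $\LL$ is partially ordered by declaring this element to be $\ge0$ when $\lambda\ge0$. Thus $R_{\x}=0$ unless $\x\ge0$, and the interval $[0,\vdelta]$ consists of the elements $\sum_i\lambda_i\x_i$ with $0\le\lambda_i\le p_i-2$. Put $\s:=\sum_i\x_i$ and $\w:=\vc-\s$.

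The ring $R$ is Gorenstein of dimension three with canonical module $R(\w)$. So for a finite dimensional module $N$, local duality gives
\begin{equation}\label{duality}
\EXT_R^3(N,R(\w))\simeq DN,\qquad \EXT_R^j(N,R(\w))=0\quad(j\ne3).
\end{equation}
The category $\CM^{\LL}R$ of maximal Cohen-Macaulay modules consists of the modules $M$ with $\EXT_R^j(M,R)=0$ for all $j>0$. A complex is \emph{perfect} if it is quasi-isomorphic to a bounded complex of free modules, and $\Dsg$ is the Verdier quotient of $\Db(\modu^{\LL}R)$ by the perfect complexes.

\subsection{Geigle-Lenzing projective planes}
Let $\pi:\modu^{\LL}R\to\coh\X$ be the Serre quotient by the finite dimensional modules. The line bundles are the objects $\OO(\x):=\pi(R(\x))$. They satisfy
\begin{equation}\label{lines}
\Ext^1_{\X}(\OO(\x),\OO(\w))=0,\qquad\Ext^2_{\X}(\OO(\x),\OO(\w))\simeq D(R_{\x}).
\end{equation}
The functor $\pi$ is fully faithful on $\CM^{\LL}R$, and $\ACM\X$ is its essential image. Together with the theorem of Buchweitz \cite{Bu,Or}, this gives triangle equivalences
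\[
\sACM\simeq\underline{\CM}^{\LL}R\simeq\Dsg.
\]
They commute with twists and send $\pi(M)$ to $M$ for $M\in\CM^{\LL}R$. We treat them as identifications. An object $T$ is \emph{tilting} if $\Hom(T,T[n])=0$ for $n\ne0$ and the thick subcategory $\thick T$ generated by $T$ is the whole category.

\subsection{The polynomial ring}
By the Koszul resolution, the Yoneda algebra $\EXT_S^*(k,k)$ is the exterior algebra on classes $\xi_i\in\Ext^1_S(k(\x_i),k)$, $1\le i\le4$. It therefore has the basis
\begin{equation}\label{exterior}
\xi_I:=\prod_{i\in I}\xi_i\in\Ext_S^{|I|}(k(\x_I),k),\qquad I\subset\{1,\dots,4\},
\end{equation}
where $\x_I:=\sum_{i\in I}\x_i$ and the product is taken in increasing order.

\section{$2$-extension bundles in the singularity category}\label{sec:bundles}

Theorem~\ref{intro} needs only the case $\x=0$ of this section, but the general case has the same proof.

Let $0\le\x\le\vdelta$, and write $\vell:=\x+\s=\sum_i\ell_i\x_i$ with $0<\ell_i<p_i$. The module
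\[
N^{\vell}:=R/(X_1^{\ell_1},\dots,X_4^{\ell_4})=S/(X_1^{\ell_1},\dots,X_4^{\ell_4})
\]
is a finite dimensional algebra with simple socle in degree $\x$. Hence $D(N^{\vell}(\x))\simeq N^{\vell}$. Define $\Omega$ by the exact sequence
\begin{equation}\label{presentation}
0\to\Omega\to P\xrightarrow{(X_i^{\ell_i})}R(\x)\to N^{\vell}(\x)\to0,\qquad P:=\bigoplus_{i=1}^4R(\x-\ell_i\x_i).
\end{equation}
Since $\x-\ell_i\x_i\not\ge0$, formula \eqref{lines} gives $\Ext^1_{\X}(\pi\Omega,\OO(\w))\simeq D(R_{\x})=k$. So the middle term of a nonsplit sequence
\[
0\to\OO(\w)\to E\langle\x\rangle\to\pi\Omega\to0
\]
is unique up to isomorphism. The twists of the $E\langle\x\rangle$ are the \emph{$2$-extension bundles} of \cite{CRW}. The \emph{$2$-Auslander bundle} of $L=\OO(\z)$ is $E_L:=E\langle0\rangle(\z)$.

\begin{proposition}\label{identify}
The sheaf $E\langle\x\rangle$ lies in $\ACM\X$ and is isomorphic to $N^{\vell}(\x)[-2]$ in $\Dsg$. In particular, $E_{\OO(\z)}\simeq k(\z)[-2]$.
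\end{proposition}

\begin{proof}
By \eqref{presentation} and \eqref{duality}, the module $\EXT_R^j(\Omega,R(\w))$ is $N^{\vell}$ for $j=1$ and zero for $j>1$. The generator $1\in N^{\vell}$ has degree zero, so it gives a nonsplit sequence
\begin{equation}\label{approx}
0\to R(\w)\to M\to\Omega\to0.
\end{equation}
Apply $\HOM_R(-,R(\w))$. The connecting map $R\to N^{\vell}$ is onto, so $\EXT_R^j(M,R(\w))$ vanishes for $j>0$. Thus $M\in\CM^{\LL}R$. Since $\pi$ is fully faithful on $\CM^{\LL}R$, the map $\OO(\w)\to\pi M$ has no retraction, and hence $\pi M\simeq E\langle\x\rangle$. Free modules vanish in $\Dsg$, so there $M\simeq\Omega\simeq N^{\vell}(\x)[-2]$.
\end{proof}

\section{The tilting object in the stable category of ACM bundles}\label{sec:tilting}

We now prove the main theorem.

\begin{theorem}\label{main}
For every line bundle $L$, the object $T=\bigoplus_{0\le\x\le\vdelta}E_L(\x)[-\sigma(\x)]$ is tilting in $\sACM$, and
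\[
\underline{\End}(T)^{\rm op}\simeq\bigotimes_{1\le i\le4}k\vA_{p_i-1}(2).
\]
\end{theorem}

We treat morphisms first, starting over the polynomial ring.

\begin{lemma}\label{degrees}
Let $0\le\x,\y\le\vdelta$ and $m,j\in\Z$. Then $\Ext_S^j(k(\x+m\vc),k(\y))$ is nonzero if and only if
\[
m=0,\qquad\x=\y+\x_I\ \text{ for some }I,\qquad j=\sigma(\x)-\sigma(\y).
\]
In that case it is spanned by $\xi_I$.
\end{lemma}

\begin{proof}
By \eqref{exterior}, a basis is given by the $\xi_I$ with $|I|=j$ and $\x+m\vc=\y+\x_I$. The coefficients of $\y$ are at most $p_i-2$, so both sides of this equation are in normal form. Now compare coefficients.
\end{proof}

\begin{proposition}\label{compare}
Let $0\le\x,\y\le\vdelta$ and $n\in\Z$. Restriction of scalars and the quotient functor induce bijections
\[
\Ext_S^n(k(\x),k(\y))\xleftarrow{\ \sim\ }\Ext_R^n(k(\x),k(\y))\xrightarrow{\ \sim\ }\Hom_{\Dsg}(k(\x),k(\y)[n]).
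\]
\end{proposition}

\begin{proof}
We work in $\Db(\modu^{\LL}R)$. The complex $K:=R\otimes_S^{\mathbf L}k$ is the Koszul complex of $X_1,\dots,X_4$ over $R$, so it is perfect. The $S$-free resolution $S(-\vc)\xrightarrow{f}S$ of $R$ shows that its only cohomology modules are $H^0(K)=k$ and $H^{-1}(K)=k(-\vc)$. Hence the counit $K\to k$ fits into a triangle
\begin{equation}\label{triangle}
K\to k\to k(-\vc)[2]\to K[1].
\end{equation}
For $m\in\Z$ put $Z_m:=k(\x+m\vc)[-2m]$ and $K_m:=K(\x+m\vc)[-2m]$. We get triangles
\[
K_m\to Z_m\to Z_{m-1}\to K_m[1].
\]
Let $Y:=k(\y)[n]$. By adjunction,
\[
\Hom(K_m,Y[j])\simeq\Ext_S^{n+2m+j}(k(\x+m\vc),k(\y)).
\]
If $m\neq0$, this is zero for all $j$ by Lemma~\ref{degrees}. Therefore
\begin{equation}\label{step}
\Hom(Z_{m-1},Y)\to\Hom(Z_m,Y)\quad\text{is bijective for all }m\ne0.
\end{equation}
The two assertions follow by using \eqref{step} for negative and for positive $m$.

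\emph{Negative $m$.} The space $\Hom(Z_m,Y)$ is an $\Ext$-group of degree $n+2m$ between modules, so it vanishes for $m\ll0$. By \eqref{step} it vanishes for $m=-1$. This holds for every $n$, so the triangle with $m=0$ shows that $\Hom(Z_0,Y)\to\Hom(K_0,Y)$ is bijective. Under the adjunction, this map is restriction of scalars.

\emph{Positive $m$.} The composite $u_m:Z_m\to Z_0$ has perfect cone. Let $v:Z\to Z_0$ be any morphism whose cone $C$ is perfect. By \eqref{duality} we have $\Hom(Z_m,C)=0$ for $m\gg0$, and then $u_m$ factors through $v$. By the calculus of fractions, every morphism $Z_0\to Y$ in $\Dsg$ is therefore of the form $gu_m^{-1}$, and a morphism $h:Z_0\to Y$ becomes zero in $\Dsg$ only if $hu_m=0$ for some $m$. By \eqref{step}, the map $h\mapsto hu_m$ is a bijection $\Hom(Z_0,Y)\to\Hom(Z_m,Y)$. So the quotient functor is surjective and injective on $\Hom(Z_0,Y)$.
\end{proof}

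We turn to generation. For $1\le j\le4$, let $S_j:=k[X_i\mid i\ne j]$. This is a polynomial subring of $R$, and $R$ is free over it with basis $1,X_j,\dots,X_j^{p_j-1}$.

\begin{lemma}\label{perfect}
Let $\mathfrak a$ be a homogeneous ideal of $R$. If $\mathfrak a$ is generated by homogeneous elements of $S_j$, then $R/\mathfrak a$ is perfect. This hypothesis holds whenever $X_j$ acts injectively on $R/\mathfrak a$.
\end{lemma}

\begin{proof}
Under the hypothesis, $R/\mathfrak a=R\otimes_{S_j}S_j/(\mathfrak a\cap S_j)$. By Hilbert's syzygy theorem the second factor has a finite free resolution over $S_j$, and $R\otimes_{S_j}-$ is exact.

The degrees occurring in $X_j^aS_j$, for $0\le a<p_j$, have $\x_j$-coefficient $a$ in normal form. So every homogeneous element of $R$ is of the form $X_j^ag$ with $g\in S_j$ homogeneous. If $X_j$ acts injectively on $R/\mathfrak a$, then $X_j^ag\in\mathfrak a$ implies $g\in\mathfrak a$. This proves the last claim.
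\end{proof}

\begin{proposition}\label{generate}
The objects $k(\x)$ with $0\le\x\le\vdelta$ generate $\Dsg$ as a triangulated category.
\end{proposition}

\begin{proof}
Let $\CC$ be the strictly full triangulated subcategory that they generate. We first show, as in \cite{U}, that $\CC$ contains every twist of $k$. The module
\[
R/(X_i\mid i\ne j)=k[X_j]/(X_j^{p_j})
\]
is perfect by Lemma~\ref{perfect}, and its composition factors are the $k(-a\x_j)$ with $0\le a<p_j$. So if $\CC$ contains $p_j-1$ consecutive terms of a sequence $(k(\z+a\x_j))_{a\in\Z}$, then it contains the two adjacent terms, and hence all terms. Apply this for $j=1,2,3,4$ in turn.

It remains to show that $\CC$ contains every module $M$. Choose a submodule $M'\subset M$ maximal among those lying in $\CC$, and suppose that $M'\ne M$. Among the nonzero homogeneous elements of $M/M'$, choose $u$ with maximal annihilator. If $X_ju=0$ for all $j$, then $Ru$ is a twist of $k$. Otherwise some $X_ju$ is nonzero, and by maximality it has the same annihilator as $u$. Then $X_j$ acts injectively on $Ru$, so $Ru$ is perfect by Lemma~\ref{perfect}. In both cases $Ru\in\CC$. Thus the preimage of $Ru$ in $M$ lies in $\CC$, contrary to the choice of $M'$.
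\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{identify}, after a twist and a suspension we may assume that $T=\bigoplus_{0\le\x\le\vdelta}T_{\x}$ in $\Dsg$, where $T_{\x}:=k(\x)[-\sigma(\x)]$.

\emph{Step 1}: By Proposition~\ref{compare},
\[
\Hom_{\Dsg}(T_{\x},T_{\y}[n])\simeq\Ext_S^{\sigma(\x)-\sigma(\y)+n}(k(\x),k(\y)).
\]
This vanishes for $n\ne0$ by Lemma~\ref{degrees}.

\emph{Step 2}: Proposition~\ref{generate} gives $\thick T=\Dsg$. So $T$ is tilting.

\emph{Step 3}: The bijections of Proposition~\ref{compare} are induced by functors. Hence the algebra $\underline{\End}(T)$ may be computed in $\Db(\modu^{\LL}S)$. By Lemma~\ref{degrees}, it has the basis
\[
\xi_I:T_{\y+\x_I}\to T_{\y}\qquad(\y,\ \y+\x_I\in[0,\vdelta]),
\]
and composable basis elements multiply as in the exterior algebra. For $\y=\sum_j\lambda_j\x_j$ in normal form, put
\[
a_i:=(-1)^{\lambda_1+\dots+\lambda_{i-1}}\xi_i:T_{\y+\x_i}\to T_{\y}.
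\]
In a square with directions $i<j$, the two arrows $a_i$ carry the same sign and the two arrows $a_j$ carry opposite signs. So $\xi_i\xi_j=-\xi_j\xi_i$ and $\xi_i^2=0$ become
\[
a_ia_j=a_ja_i,\qquad a_i^2=0.
\]
These are the defining relations of $\Lambda:=\bigotimes_ik\vA_{p_i-1}(2)$ on the quiver with vertex set $[0,\vdelta]$ and arrows $\y\to\y+\x_i$. We obtain a homomorphism $\Lambda\to\underline{\End}(T)^{\rm op}$. A basis of $\Lambda$ consists of one path from $\y$ to $\y+\x_I$ for each pair $(\y,I)$ as above, and this path is sent to $\pm\xi_I$. So the homomorphism is bijective.
\end{proof}

\begin{remark}
The arguments about the objects $k(\x)$ in this section work over any field and for any number of variables. They use \eqref{duality} only through the vanishing of $\EXT_R^j(k,R)$ for $j\gg0$.
\end{remark}

\section{The correspondence and the $\LL$-orbits of $2$-extension bundles}\label{sec:orbits}

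We finish by deducing \cite[Theorems 1.1 and 1.3]{CRW}. For $\vell\in[\s,\s+\vdelta]$, let $U^{\vell}$ be the Cohen-Macaulay module without free summands that is isomorphic to $N^{\vell}$ in $\Dsg$. For $\x=\vell-\s$, the \emph{$2$-coextension bundle} $F\langle\x\rangle$ is the middle term of a nonsplit extension of $\OO(\x)$ by the cokernel of $(X_i^{\ell_i}):\OO(\w)\to\bigoplus_i\OO(\w+\ell_i\x_i)$. It is unique up to isomorphism by \eqref{lines}. Let $\mathcal V$ be the set of isomorphism classes of $2$-extension bundles, on which $\LL$ acts by twisting.

\begin{theorem}\label{others}
\begin{itemize}
\item[(a)] We have $\pi(U^{\vell})\simeq E\langle\s+\vdelta-\vell\,\rangle(-\w)$ for all $\vell\in[\s,\s+\vdelta]$. So the $2$-extension bundles are exactly the twists of the $\pi(U^{\vell})$.
\item[(b)] Each of the families $E\langle\x\rangle$, $F\langle\x\rangle$ and $U^{\x+\s}$, indexed by $\x\in[0,\vdelta]$, consists of pairwise nonisomorphic objects. So the three sets are in bijection.
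\item[(c)] With $J:=\{i\mid p_i\text{ is even}\}$, we have
\[
|\mathcal V/\LL|=\frac18\sum_{\substack{I\subset J\\|I|\text{ even}}}\ \prod_{i\in\{1,\dots,4\}\setminus I}(p_i-1).
\]
\end{itemize}
\end{theorem}

The first lemma lets us pass from stable isomorphisms to isomorphisms of bundles.

\begin{lemma}\label{brick}
We have $\End(E\langle\x\rangle)=k$. In particular, the rank four bundle $E\langle\x\rangle$ has no line bundle summand.
\end{lemma}

\begin{proof}
We use \eqref{presentation} and \eqref{approx}. Normal forms show that there are no nonzero maps between distinct members of the list $R(\w),R(\x-\ell_1\x_1),\dots,R(\x-\ell_4\x_4)$. The map $P\to R(\x)$ is nonzero on each summand, so $\Hom(P,\Omega)=0$. It follows that $\Hom(P,M)=0$ and $\Hom(R(\w),M)=k$. As $M$ has depth three, $\Ext^1(P/\Omega,M)\simeq\Ext^2(N^{\vell}(\x),M)=0$. So every map $\Omega\to M$ extends to $P$ and is therefore zero. Hence $\End(M)$ embeds in $\Hom(R(\w),M)=k$.
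\end{proof}

For $I\subset\{1,\dots,4\}$, let $\tau_I$ be the involution of $[\s,\s+\vdelta]$ that replaces $\ell_i$ by $p_i-\ell_i$ for all $i\in I$. Part (a) below is the module form of \cite[Proposition 4.6]{CRW}.

\begin{lemma}\label{flip}
Let $\vell,\vr\in[\s,\s+\vdelta]$. The following hold in $\Dsg$.
\begin{itemize}
\item[(a)] $N^{\vell}\simeq N^{\tau_I\vell}(-\sum_{i\in I}\ell_i\x_i)[\,|I|\,]$ for every $I$, and $N^{\vell}[2]\simeq N^{\vell}(\vc)$.
\item[(b)] If $N^{\vell}(\y)\simeq N^{\vr}(\z)$, then $\vr=\tau_I\vell$ with $|I|$ even. If moreover both modules are nonzero in degree $0$, then $\vr=\vell$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{perfect}, the exact sequence
\[
0\to N^{\tau_{\{i\}}\vell}(-\ell_i\x_i)\xrightarrow{X_i^{\ell_i}}R/(X_j^{\ell_j}\mid j\ne i)\to N^{\vell}\to0
\]
has a perfect middle term. Use it once for each $i\in I$ to get the first formula, and twice with the same $i$ to get the second.

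(b) Let $W_i$ be the space of functions $\Z/p_i\Z\to\Q$ modulo constants, and write $1_A$ for the class of the indicator function of $A$. The triangle \eqref{triangle} and the perfect modules $k[X_j]/(X_j^{p_j})$ show that there is a well-defined linear map
\[
\bigotimes_iW_i\to K_0(\Dsg)\otimes\Q,\qquad\bigotimes_i1_{\{a_i\}}\mapsto\Big[k\Big(\sum_ia_i\x_i\Big)\Big].
\]
It sends a basis to the classes $[k(\x)]=\pm[T_{\x}]$ with $0\le\x\le\vdelta$. These are linearly independent, because by the proof of Theorem~\ref{main} the Euler form on the $[T_{\x}]$ is unitriangular. So the map is injective.

Counting composition factors, the classes of $N^{\vell}(\y)$ and $N^{\vr}(\z)$ are the images of $\bigotimes_i1_{A_i}$ and $\bigotimes_i1_{B_i}$ for nonempty proper subsets with $|A_i|=\ell_i$ and $|B_i|=r_i$. Equality of these nonzero tensors gives $1_{B_i}=\varepsilon_i1_{A_i}$ in $W_i$, with $\prod_i\varepsilon_i=1$. For each $i$ this forces either $B_i=A_i$ and $\varepsilon_i=1$, or $B_i=A_i^c$ and $\varepsilon_i=-1$. Take $I:=\{i\mid\varepsilon_i=-1\}$. If both modules are nonzero in degree $0$, then $0\in A_i\cap B_i$ for all $i$, so $I$ is empty.
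\end{proof}

\begin{proof}[Proof of Theorem \ref{others}]
By Lemma~\ref{brick} and the Krull-Schmidt property, the isomorphisms in (a) and (c) may be tested in $\Dsg$.

(a) For $\x=\s+\vdelta-\vell$ we have $\x+\s=4\vc-\vell=\tau_{\{1,\dots,4\}}\vell$ and $\x-\w=3\vc-\vell$. Proposition~\ref{identify} and Lemma~\ref{flip}(a) give
\[
E\langle\x\rangle(-\w)\simeq N^{4\vc-\vell}(3\vc-\vell)[-2]\simeq N^{\vell}(3\vc)[-6]\simeq N^{\vell}.
\]

(b) Let $\vell=\x+\s$. Applying $(-)^*:=\HOM_R(-,R(\x+\w))$ to \eqref{presentation} and \eqref{approx}, and using \eqref{duality}, we get an exact sequence
\[
0\to R(\w)\xrightarrow{(X_i^{\ell_i})}\bigoplus_iR(\w+\ell_i\x_i)\to M^*\to R(\x)\to N^{\vell}(\x)\to0.
\]
The module $M^*$ is Cohen-Macaulay, so $\pi(M^*)\to\OO(\x)$ has no section, by full faithfulness of $\pi$. Thus $F\langle\x\rangle\simeq\pi(M^*)$. In $\Dsg$ the three families are therefore $N^{\vell}(\x)[-2]$, $N^{\vell}(\x)[-1]$ and $N^{\vell}$. Both $N^{\vell}(\x)$ and $N^{\vell}$ are nonzero in degree $0$, so Lemma~\ref{flip}(b) applies.

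(c) By Proposition~\ref{identify} and Lemma~\ref{flip}, the set $\mathcal V/\LL$ is the orbit set of $[\s,\s+\vdelta]$ under the group of the eight even subsets $I\subset\{1,\dots,4\}$, acting by $\tau_I$. The involution $\tau_I$ has $\prod_{i\notin I}(p_i-1)$ fixed points if $I\subset J$, and none otherwise. As in \cite{CRW}, Burnside's lemma now gives the formula.
\end{proof}

\end{document}
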